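\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Compv}{\mathsf{Comp}^{\mathsf{var}}}
\DeclareMathOperator{\Cell}{\mathsf{Cell}}
\DeclareMathOperator{\Sph}{\mathsf{Sphere}}
\DeclareMathOperator{\Free}{\mathsf{Free}}
\DeclareMathOperator{\bdry}{\mathsf{bdry}}
\DeclareMathOperator{\supp}{\mathsf{supp}}
\DeclareMathOperator{\var}{\mathsf{var}}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\src}{\mathsf{src}}
\DeclareMathOperator{\tgt}{\mathsf{tgt}}
\DeclareMathOperator{\br}{\mathsf{br}}
\DeclareMathOperator{\id}{\mathsf{id}}

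\begin{document}

\title{\bf Inductive computads and Leinster's operad:\\ a direct comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dean, Finster, Markakis, Reutter and
Vicary that their inductively defined free $\omega$-category monad is
Leinster's initial globular operad with contraction. We evaluate inductive
cells in the free strict $\omega$-category, where each Batanin tree has exactly
one full sphere in each dimension. The theorem then follows from two structural
inductions, with no use of factorisation systems, monads with arities or
globular theories. The proof also shows that Leinster's operad is initial among
all monads with contraction, cartesian or not.
\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
There are two quite different ways to say what the operations of a weak
$\omega$-category are. Leinster~\cite{leinster}, building on
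Batanin~\cite{batanin-monoidal}, characterises them by a universal property:
they form the initial globular operad with contraction, whose monad we denote
by $L$. Dean, Finster, Markakis, Reutter and Vicary~\cite{dean}, inspired by the
type theory of Finster and Mimram~\cite{finster-mimram}, list them. Their
monad, which we denote by $W$, has cells generated by two constructors, one of
which is subject to a syntactic condition called \emph{fullness}. The main
theorem of~\cite{dean}, which justifies this definition, is that $W\cong L$. We
give a new proof of it, which is complete at Corollary~\ref{cor:main}.

\paragraph{Strictification first.}
The difficulty is that the two definitions ask for fillers of apparently
different spheres. Fullness is a condition on the variables occurring in a
sphere, whereas a contraction fills the spheres that lie over the boundary of a
pasting diagram in the free strict $\omega$-category monad $T$. Our observation
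is that fullness makes sense in $T$ as well, and that forgetting the bracketing
of a cell does not change its variables. So it is enough to compare the two
conditions in $T$, where one splits a tree into its branches
(Proposition~\ref{prop:full}).

After this, a single recursion evaluates the cells of $W$ in any monad with
contraction (Proposition~\ref{prop:eval}). It produces the morphism $W\to T$,
the contraction on $W$, and the universal property. A second induction shows
that $W\to T$ is cartesian (Proposition~\ref{prop:cartesian}). Apart from
definitions, we use only the standard description of $T$ by trees and the fact
that $T$ is a cartesian monad.

\paragraph{Comparison with other proofs.}
The argument of~\cite[Section~7]{dean} goes in the opposite order. It develops
supports in all dimensions, covers and immersions, and generic--free
factorisations, drawing on Berger~\cite{berger-nerve} and Weber~\cite{weber}.
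It deduces that $W$ has arities~\cite{bmw} and that its globular theory is
homogeneous, and only then obtains a map to the strict theory. A further
analysis of supports characterises the full spheres, initiality is proved among
globular theories, and a theorem of Ara~\cite{ara} transports the result to
operads. The algebras can also be compared by way of type theory and
coherators, by combining~\cite{bms,bfm,ara,bourke}. We need none of these
results, and we take from~\cite{dean} only definitions.

Several of our ingredients are familiar. Cheng~\cite{cheng} constructs $L$ one
dimension at a time, and Garner~\cite{garner-operad} identifies it with the
universal cofibrant replacement of $T$; both suggest that it should have a term
description. The splitting of strict cells along branches is the wreath product
description of $\Theta$~\cite{berger-wreath}, and Proposition~\ref{prop:full}
is in the spirit of Steiner's encoding of cells by tables~\cite{steiner}.
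Proposition~\ref{prop:cartesian} adapts the usual reasoning for free monads on
polynomial functors~\cite{gambino-kock}.

\paragraph{General computads.}
The paper~\cite{dean} also reproves two known results in its setting: computads
give Garner's cofibrant replacement~\cite{garner-hom}, and they form a presheaf
topos~\cite{batanin-slices}. For completeness, Section~\ref{sec:computads}
gives brief proofs of both, following the strategy of~\cite{dean,markakis}.
That section plays no part in the proof of the main theorem.

\section{Batanin trees}

An \emph{$n$-sphere} of a globular set is a pair of $n$-cells which, if $n>0$,
have the same source and the same target. The \emph{boundary} of a cell $c$ of
positive dimension is the sphere $\bdry c=(\src c,\tgt c)$. For a monad
$(P,\eta,\mu)$ on globular sets and a map $f\colon X\to PY$, we write
$f^*=\mu\circ Pf\colon PX\to PY$. A monad morphism $\theta\colon P\to P'$ is
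then a family of globular maps $PX\to P'X$ such that $\theta\eta=\eta$ and
$\theta f^*=(\theta f)^*\theta$. A natural transformation is \emph{cartesian}
when its naturality squares are pullbacks.

A \emph{Batanin tree} is a list $B=\br[B_1,\dots,B_m]$ of Batanin trees, with
$m\ge0$, and $\dim B$ is its height. We identify $B$ with its finite globular
set of \emph{positions}. The $0$-positions are $0,\dots,m$, and the
$(n+1)$-positions are the pairs $(i,p)$ with $p$ an $n$-position of $B_i$. If
$n=0$, then $(i,p)$ goes from $i-1$ to $i$; otherwise its source and target are
$(i,\src p)$ and $(i,\tgt p)$. We write $\Sigma$ and $\iota$ below for certain
spheres and cells, and $B_{(n)}$ for the set of $n$-positions of $B$.

The boundaries of $B$ are the trees
\[
 \partial_0B=\br[\,],\qquad
 \partial_{n+1}B=\br[\partial_nB_1,\dots,\partial_nB_m].
\]
They come with maps $s^B_n,t^B_n\colon\partial_nB\to B$. The maps $s_0^B$ and
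$t_0^B$ pick out $0$ and $m$. The map $s^B_{n+1}$ fixes the $0$-positions and
sends $(i,p)$ to $(i,s_n^{B_i}p)$, and similarly for $t^B_{n+1}$. Let
$\partial^s_nB$ be the set of $n$-positions that are not targets, and
$\partial^t_nB$ the set of those that are not sources. Every tree has a
$0$-position, so
\begin{equation}\label{eq:positions}
 \partial^s_0B=\{0\},\qquad \partial^t_0B=\{m\},\qquad
 \partial^\epsilon_{n+1}B=\{(i,p):p\in\partial^\epsilon_nB_i\}
 \quad(\epsilon=s,t).
\end{equation}

We recall the free strict $\omega$-category monad $T$
from~\cite[Section~8.1 and Appendix~F]{leinster}. An $n$-cell of $TX$ is a pair
$\langle B,f\rangle_n$ of a tree with $\dim B\le n$ and a map $f\colon B\to X$.
Its source and target are $\langle\partial_{n-1}B,fs^B_{n-1}\rangle_{n-1}$ and
$\langle\partial_{n-1}B,ft^B_{n-1}\rangle_{n-1}$, and $T$ acts on maps by
composition. The unit sends an $n$-cell to the map from the $n$-globe that
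classifies it. \emph{The unit and multiplication of $T$ are cartesian.} This is
all we need to know about the multiplication.

In $TB$ we have the $n$-sphere
\[
 \Sigma^B_n=\big(\langle\partial_nB,s^B_n\rangle_n,\,
                 \langle\partial_nB,t^B_n\rangle_n\big)
\]
and, for $n\ge\dim B$, the cell $\iota^B_n=\langle B,\id\rangle_n$, whose
boundary is $\Sigma^B_{n-1}$ when $n>0$. Note that
$g^*\iota^B_n=\mu\langle B,g\rangle_n$ for $g\colon B\to TX$. We define the
\emph{support} of a strict cell by
\[
 \supp\langle B,f\rangle_n=f(B_{(n)})\subseteq X_n .
\]
In particular $\supp(\eta x)=\{x\}$.

\begin{lemma}\label{lem:support}
If $\dim B\le n$ and $g\colon B\to TX$, then
$\supp(g^*\iota^B_n)=\bigcup_{p\in B_{(n)}}\supp g(p)$.
\end{lemma}

\begin{proof}
Fix $x\in X_n$, and let $Y\subseteq X$ consist of the cells of dimension at
most $n$ other than $x$. Then $TY\subseteq TX$ contains every cell of dimension
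less than $n$, and it contains an $n$-cell exactly when the support of that
cell omits $x$. Since $\mu$ is cartesian, $\mu\langle B,g\rangle_n$ lies in
$TY$ if and only if $\langle B,g\rangle_n$ lies in $TTY$. This says that $g$
takes values in $TY$, that is, $x\notin\supp g(p)$ for all $p\in B_{(n)}$.
\end{proof}

We now state the fullness condition of~\cite{dean} so that it applies to strict
and weak cells alike.

\begin{definition}\label{def:full}
Let $B$ be a tree, and let $Z$ be a globular set in which each $n$-cell $c$ is
given a support $\supp c\subseteq B_{(n)}$. An $n$-sphere $(a,b)$ of $Z$ is
\emph{full} when
\[
 \supp a=\partial^s_nB,\qquad \supp b=\partial^t_nB,
\]
and, if $n>0$, the sphere $\bdry a=\bdry b$ is full.
\end{definition}

\noindent
Unwound, this is one pair of equations in each dimension $0,\dots,n$. A
globular map that preserves supports therefore preserves and reflects fullness.

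\begin{proposition}\label{prop:full}
For every tree $B$ and every $n\ge0$, an $n$-sphere of $TB$ is full if and only
if it equals $\Sigma^B_n$.
\end{proposition}

\begin{proof}
We use induction on $n$, for all trees $B=\br[B_1,\dots,B_m]$ at once. The
$0$-cells of $TB$ are the $0$-positions, so the case $n=0$
is~\eqref{eq:positions}.

For $k\ge1$, call a $k$-cell $c=\langle E,f\rangle_k$ of $TB$ \emph{spanning}
if its $0$-source is $0$ and its $0$-target is $m$. Writing
$E=\br[E_1,\dots,E_l]$, this means $f(0)=0$ and $f(l)=m$. The tree $E$ has a
$1$-position from $j-1$ to $j$ for each $1\le j\le l$, and every $1$-position
of $B$ goes from some $i-1$ to $i$. Hence $f(j)=f(j-1)+1$. So $c$ is spanning
exactly when $l=m$ and $f$ fixes the $0$-positions, and then $f$ amounts to a
family of maps $f_i\colon E_i\to B_i$ by the formula $f(i,p)=(i,f_ip)$.

Thus spanning $k$-cells $c$ correspond bijectively to tuples of $(k-1)$-cells
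$c_i=\langle E_i,f_i\rangle_{k-1}$ of the $TB_i$. Under this correspondence,
sources and targets are computed componentwise for $k\ge2$, and
\[
 \supp c=\{(i,p):p\in\supp c_i\}.
\]

Now let $n\ge1$. The fullness equations in dimension $0$ for an $n$-sphere say
that its two cells are spanning, so that it is a tuple of $(n-1)$-spheres of
the $TB_i$. By~\eqref{eq:positions}, its equations in dimension $k\ge1$ then
say that every component satisfies the equations in dimension $k-1$. By
induction, there is exactly one full $n$-sphere, namely the tuple
$(\Sigma^{B_i}_{n-1})_i$. This is $\Sigma_n^B$, by the definitions of
$\partial_nB$, $s^B_n$ and $t^B_n$.
\end{proof}

\section{The free \texorpdfstring{$\omega$}{omega}-category monad}

We recall the monad of~\cite{dean}, where it is written
$\mathsf{fc}^w=\Cell\circ\Free$. A homomorphism of computads
$\Free X\to\Free Y$ assigns to each generator a cell with the appropriate
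boundary. It is thus a globular map $f\colon X\to WY$, and its action on cells
is $f^*$. In these terms the definition reads as follows.

\begin{definition}\label{def:W}
By induction on $n$, and for all globular sets $X$ at once, we define the
$n$-cells of $WX$, their boundaries and supports, and the action on them of
maps $f\colon X\to WY$. This action involves $f$ only in dimensions at most
$n$. The $n$-cells are freely generated by two constructors.
\begin{itemize}
\item For $x\in X_n$ there is a cell $\var x$, with boundary
$(\var\src x,\var\tgt x)$ if $n>0$. We set
\[
 \supp(\var x)=\{x\},\qquad f^*\var x=f(x).
\]
\item If $n>0$, then for every tree $B$ with $\dim B\le n$, every full
$(n-1)$-sphere $A$ of $WB$ and every globular map $\tau\colon B\to WX$, there
is a cell $\coh(B,A,\tau)$ with boundary $\tau^*A$. We set
\[
 \supp\coh(B,A,\tau)=\bigcup_{p\in B_{(n)}}\supp\tau(p),\qquad
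 f^*\coh(B,A,\tau)=\coh(B,A,f^*\tau).
\]
\end{itemize}
\end{definition}

\noindent
The \emph{depth} of $\var x$ is $1$. The depth of an $n$-cell $\coh(B,A,\tau)$
is one more than the largest depth of $\tau(p)$ for $p\in B_{(n)}$, or $1$ if
there is no such $p$. The set $(WX)_n$ is constructed as the increasing union
of its sets of cells of depth at most $d$. By \emph{induction on cells} we mean
induction on dimension, and then on depth. In treating $\coh(B,A,\tau)$ we may
therefore assume a claim for all cells of lower dimension and for all the cells
$\tau(p)$.

Alongside the definition, one checks by induction on cells that $f^*$ preserves
boundaries, that $\var^*=\id$ and that $g^*f^*=(g^*f)^*$. For a coherence cell,
the first claim is the third in the dimension below, and the other two are the
inductive hypothesis for the $\tau(p)$. So $W$ is a monad with unit $\var$. For
$f\colon X\to Y$, the map $Wf=(\var\circ f)^*$ preserves constructors:
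\begin{equation}\label{eq:Wf}
 Wf(\var x)=\var fx,\qquad Wf\coh(B,A,\tau)=\coh(B,A,Wf\circ\tau).
\end{equation}
We write $\gamma(B,A)=\coh(B,A,\var)$. This cell of $WB$ has boundary $A$, and
\begin{equation}\label{eq:generic}
 \coh(B,A,\tau)=\tau^*\gamma(B,A).
\end{equation}

\section{Comparison to Leinster's \texorpdfstring{$\omega$}{omega}-categories}

\subsection{Monads with contraction}

A \emph{globular operad} may be described as a monad $P$ on globular sets with
a cartesian monad morphism $\rho\colon P\to T$
\cite[Section~6.2]{leinster}. The $n$-cells of $T1$ are the trees of dimension
at most $n$. A \emph{Leinster contraction} chooses, for each $n\ge1$, each
$B\in(T1)_n$ and each $(n-1)$-sphere of $P1$ over $\bdry B$, an $n$-cell of
$P1$ over $B$ with that sphere as boundary. Morphisms are the monad morphisms
over $T$ that preserve these choices; they are automatically cartesian.
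Leinster's monad $L$ is by definition the initial object of this category;
see~\cite[Sections~9.1 and~9.2]{leinster}, or~\cite{fhm} for this formulation.

Since we do not yet know that $W$ is an operad, we work in a larger category.

\begin{definition}
A \emph{monad with contraction} $(P,\rho,\kappa)$ consists of a monad $P$ on
globular sets, a monad morphism $\rho\colon P\to T$, and the following choices.
For each $n\ge1$, each tree $B$ with $\dim B\le n$, and each $(n-1)$-sphere $A$
of $PB$ with $\rho A=\Sigma^B_{n-1}$, we are given an $n$-cell $\kappa(B,A)$ of
$PB$ such that
\[
 \bdry\kappa(B,A)=A,\qquad \rho\,\kappa(B,A)=\iota^B_n .
\]
A \emph{morphism} $\theta\colon(P,\rho,\kappa)\to(P',\rho',\kappa')$ is a monad
morphism with $\rho'\theta=\rho$ and $\theta\kappa(B,A)=\kappa'(B,\theta A)$.
\end{definition}

\begin{lemma}\label{lem:operads}
Globular operads with a Leinster contraction form the full subcategory of
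monads with contraction for which $\rho$ is cartesian.
\end{lemma}

\begin{proof}
If $\rho$ is cartesian, then $PB\cong P1\times_{T1}TB$, and $\iota^B_n$ lies
over $B\in(T1)_n$. So the map $PB\to P1$ identifies cells over $\iota^B_n$ with
cells over $B$, and spheres over $\Sigma^B_{n-1}=\bdry\iota^B_n$ with spheres
over $\bdry B$. These bijections commute with boundaries and with monad
morphisms over $T$. Hence they identify the two notions of contraction, and the
two notions of morphism.
\end{proof}

\subsection{Evaluation of cells}

\begin{proposition}\label{prop:eval}
Let $(P,\rho,\kappa)$ be a monad with contraction. There is a unique monad
morphism $\theta\colon W\to P$ such that
\begin{equation}\label{eq:condition}
 \rho\theta A=\Sigma^B_{n-1}\qquad\text{and}\qquad
 \theta\gamma(B,A)=\kappa(B,\theta A)
\end{equation}
for every $n\ge1$, every tree $B$ with $\dim B\le n$ and every full
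$(n-1)$-sphere $A$ of $WB$. Moreover, $\rho\theta$ preserves supports.
\end{proposition}

\begin{proof}
By~\eqref{eq:generic}, any such morphism satisfies
\begin{equation}\label{eq:recursion}
 \theta(\var x)=\eta x,\qquad
 \theta\coh(B,A,\tau)=(\theta\tau)^*\kappa(B,\theta A),
\end{equation}
so it is unique, by induction on cells. For existence, we define $\theta$
by~\eqref{eq:recursion}, and prove the following for each $n$-cell $c$ of each
$WX$.
\begin{itemize}
\item[(a)] If $n>0$, then $\bdry\theta c=\theta\bdry c$.
\item[(b)] $\supp\rho\theta c=\supp c$.
\item[(c)] If $f\colon X\to WY$ and $g\colon X\to PY$ are globular maps, and
$g=\theta f$ in dimensions at most $n$, then $\theta f^*c=g^*\theta c$.
\end{itemize}
Suppose that all this has been done in dimensions below $n$.

We first define $\theta$ on $n$-cells and prove (a) and (b), by induction on
depth. The case $c=\var x$ is immediate, so let $c=\coh(B,A,\tau)$. By (a),
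$\theta\tau\colon B\to PX$ is a globular map and $\theta A$ is a sphere. By (a)
and (b) in lower dimensions, the sphere $\rho\theta A$ of $TB$ is full, so it
is $\Sigma^B_{n-1}$ by Proposition~\ref{prop:full}. Thus $\kappa(B,\theta A)$
exists, and~\eqref{eq:recursion} defines $\theta c$. Using (c) in dimension
$n-1$, with $f=\tau$ and $g=\theta\tau$, we get
\[
 \bdry\theta c=(\theta\tau)^*\theta A=\theta\tau^*A=\theta\bdry c .
\]
Since $\rho$ is a monad morphism, $\rho\theta c=(\rho\theta\tau)^*\iota^B_n$.
Lemma~\ref{lem:support} and the inductive hypothesis give
\[
 \supp\rho\theta c=\bigcup_{p\in B_{(n)}}\supp\rho\theta\tau(p)
 =\bigcup_{p\in B_{(n)}}\supp\tau(p)=\supp c .
\]

Now that $\theta$ is defined on all $n$-cells, we prove (c) by induction on
depth. For $c=\var x$ both sides are $g(x)$. For $c=\coh(B,A,\tau)$ the
inductive hypothesis gives $\theta f^*\tau=g^*\theta\tau$, and so
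\[
 \theta f^*c=(g^*\theta\tau)^*\kappa(B,\theta A)
 =g^*(\theta\tau)^*\kappa(B,\theta A)=g^*\theta c .
\]

This completes the induction. By (a), and (c) with $g=\theta f$, the maps
$\theta$ form a monad morphism. The first equation of~\eqref{eq:condition} was
shown above, and the second is the case $\tau=\var$ of~\eqref{eq:recursion}.
\end{proof}

The monad $T$ itself has a contraction, with $\rho=\id$ and
$\kappa(B,\Sigma^B_{n-1})=\iota^B_n$. We write
\[
 \pi\colon W\to T
\]
for the resulting monad morphism. Explicitly, $\pi(\var x)=\eta x$, and on
coherence $n$-cells
\begin{equation}\label{eq:pi}
 \pi\coh(B,A,\tau)=\mu\langle B,\pi\tau\rangle_n .
\end{equation}

\begin{theorem}\label{thm:initial}
The triple $(W,\pi,\gamma)$ is the initial monad with contraction.
\end{theorem}

\begin{proof}
Since $\pi$ preserves supports, an $(n-1)$-sphere $A$ of $WB$ is full if and
only if $\pi A$ is full. By Proposition~\ref{prop:full}, this happens if and
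only if $\pi A=\Sigma^B_{n-1}$. So $\gamma(B,A)$ is defined for exactly the
spheres that a contraction must fill. It has boundary $A$ and lies over
$\iota^B_n$, so $\gamma$ is a contraction.

Given $(P,\rho,\kappa)$, let $\theta$ be as in Proposition~\ref{prop:eval}. The
monad morphism $\rho\theta$ sends each full $A$ to $\Sigma^B_{n-1}$ and
$\gamma(B,A)$ to $\iota^B_n$. These properties characterise $\pi$, so
$\rho\theta=\pi$, and $\theta$ is a morphism of monads with contraction. Any
such morphism satisfies~\eqref{eq:condition}, and hence equals $\theta$.
\end{proof}

\subsection{The operad structure}

\begin{proposition}\label{prop:cartesian}
The monad morphism $\pi\colon W\to T$ is cartesian.
\end{proposition}

\begin{proof}
Fix $f\colon X\to Y$. We show, by induction on the $n$-cell $c$ of $WY$, that
for every $u\in(TX)_n$ with $Tf(u)=\pi c$ there is a unique $d\in(WX)_n$ with
$Wf(d)=c$ and $\pi d=u$.

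Let $c=\var y$. By~\eqref{eq:Wf}, we are looking for $d=\var x$ with $fx=y$ and
$\eta x=u$. There is exactly one such $x$, because the unit of $T$ is
cartesian.

Let $c=\coh(B,A,\tau)$, so that $Tf(u)=\mu\langle B,\pi\tau\rangle_n$. Because
the multiplication of $T$ is cartesian, there is a unique $g\colon B\to TX$
with
\[
 Tf\circ g=\pi\tau,\qquad \mu\langle B,g\rangle_n=u .
\]
By~\eqref{eq:Wf}, the cells over $c$ are the $d=\coh(B,A,\sigma)$ with
$Wf\circ\sigma=\tau$. For such a cell we have $Tf\circ\pi\sigma=\pi\tau$.
Therefore, by~\eqref{eq:pi} and the uniqueness of $g$, the equation $\pi d=u$
is equivalent to $\pi\sigma=g$. By the inductive hypothesis, for each position
$p$ of $B$ there is exactly one cell $\sigma(p)$ with
\[
 Wf(\sigma(p))=\tau(p),\qquad \pi(\sigma(p))=g(p).
\]
The source and target of $\sigma(p)$ solve these equations for $\src p$ and
$\tgt p$. By uniqueness, $\sigma$ is a globular map, and so $d$ exists and is
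unique.
\end{proof}

\begin{corollary}[Dean, Finster, Markakis, Reutter and Vicary]\label{cor:main}
The triple $(W,\pi,\gamma)$ is the initial globular operad with contraction.
Hence $W\cong L$ as monads over $T$, and the $\omega$-categories of~\cite{dean}
are those of Leinster.
\end{corollary}

\begin{proof}
It is initial among monads with contraction by Theorem~\ref{thm:initial}, and
it lies in the full subcategory of Lemma~\ref{lem:operads} by
Proposition~\ref{prop:cartesian}.
\end{proof}

\begin{remark}
We did not assume that an initial operad with contraction exists, so the
argument proves this too. The operad is normalised, since $(W1)_0$ is a
singleton. In~\cite{dean} initiality is first stated for homogeneous globular
theories and then translated along the equivalence of~\cite[6.6.8]{ara}; the
same equivalence translates Corollary~\ref{cor:main} back into that form.
\end{remark}

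\section{General computads}\label{sec:computads}

From now on we let every globular set have a single $(-1)$-sphere, the boundary
of each $0$-cell. A \emph{computad} $C$ consists of sets $V^C_n$ of generators
and, for each $v\in V^C_n$, an $(n-1)$-sphere $\phi(v)$ of $\Cell C$. The
globular set $\Cell C$ is generated as in Definition~\ref{def:W}, by cells
$\var v$ with boundary $\phi(v)$ and cells $\coh(B,A,\tau)$ with
$\tau\colon B\to\Cell C$. Its cells of dimension less than $n$ involve only
generators of dimension less than $n$, so the definition is not circular.

The same clauses as before extend each $f\colon X\to\Cell C$ to a map
$f^*\colon WX\to\Cell C$, subject to the same laws. They make $\Cell C$ into a
$W$-algebra, which we call $KC$. For any $W$-algebra $Y$, we write
$g^*\colon WX\to Y$ for the homomorphism extending $g\colon X\to Y$.

\subsection{Computadic resolutions}

\begin{proposition}\label{prop:free}
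To give a homomorphism $h\colon KC\to Y$ is to choose, successively for
$n=0,1,\dots$ and for each $v\in V_n^C$, an $n$-cell $h(\var v)$ with boundary
$h(\phi v)$. The choices in dimensions at most $n$ determine $h$ in those
dimensions, by the formula
\begin{equation}\label{eq:hom}
 h\coh(B,A,\tau)=(h\tau)^*\gamma(B,A).
\end{equation}
\end{proposition}

\begin{proof}
Every homomorphism satisfies~\eqref{eq:hom}, by~\eqref{eq:generic}. Conversely,
take~\eqref{eq:hom} as a recursive definition. As in
Proposition~\ref{prop:eval}, we prove in each dimension $n$ first that $h$
preserves boundaries, and then that $hf^*c=g^*c$ for $c\in(WX)_n$, whenever
$f\colon X\to\Cell C$ and $g\colon X\to Y$ satisfy $g=hf$ in dimensions at most
$n$. Both claims are clear for the constructor $\var$. The boundary
of~\eqref{eq:hom} is $(h\tau)^*A=h\tau^*A$, by the second claim in dimension
$n-1$. For a cell $c=\coh(B,A,\tau)$ of $WX$, induction gives
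$hf^*\tau=g^*\tau$, so $hf^*c=(g^*\tau)^*\gamma(B,A)=g^*c$. Finally, the second
claim with $f=\id$ and $g=h$ says that $h$ is a homomorphism.
\end{proof}

A \emph{choice of lifts} for a homomorphism $q\colon Z\to Y$ assigns to each
$n\ge0$, each $(n-1)$-sphere $A$ of $Z$ and each $y\in Y_n$ with boundary $qA$,
a cell $\psi(A,y)$ over $y$ with boundary $A$. For the inclusions of spheres
into disks, Garner's universal cofibrant replacement of $Y$ is the initial
algebra over $Y$ equipped with a choice of
lifts~\cite[Proposition~2.6]{garner-hom}.

Using Proposition~\ref{prop:free}, define a computad $C$ and a homomorphism
$r\colon KC\to Y$ together, one dimension at a time. The $n$-generators are the
pairs $(A,y)$ of an $(n-1)$-sphere of $\Cell C$ and an $n$-cell of $Y$ with
boundary $rA$. We set $\phi(A,y)=A$ and $r\var(A,y)=y$.

\begin{corollary}
The homomorphism $r\colon KC\to Y$, with the lifts $\var(A,y)$, is the
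universal cofibrant replacement of $Y$.
\end{corollary}

\begin{proof}
Given $(q,\psi)$, a homomorphism $h\colon KC\to Z$ over $Y$ preserves lifts
exactly when $h\var(A,y)=\psi(hA,y)$. If $qh=r$ below dimension $n$, then this
formula is a valid choice on $n$-generators. It gives $qh=r$ on these
generators, hence on all $n$-cells by~\eqref{eq:hom}. So there is exactly one
such $h$, by Proposition~\ref{prop:free}.
\end{proof}

\subsection{The generator-preserving subcategory}

Let $\Compv$ be the category of computads and those homomorphisms $KC\to KD$
that send generators to generators. By Proposition~\ref{prop:free}, such a
morphism $h$ is a family of functions $V^C_n\to V^D_n$ compatible with $\phi$.
It satisfies $h\coh(B,A,\tau)=\coh(B,A,h\tau)$, so it preserves constructors
and depth. Write $V_n,\Cell_n,\Sph_n\colon\Compv\to\Set$ for the functors of
$n$-generators, $n$-cells and $n$-spheres. The approach to the next theorem
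through familial representability goes back to Carboni and
Johnstone~\cite{carboni-johnstone} and Batanin~\cite{batanin-slices}.

\begin{theorem}
Each $V_n$ is a coproduct of representable functors, and $\Compv$ is equivalent
to the category of presheaves on its full subcategory of representing objects.
\end{theorem}

\begin{proof}
Colimits in $\Compv$ are constructed one dimension at a time. We take the
colimit of the sets $V_n^{C_i}$, and attach each generator along the image of
its sphere in the part already constructed. A cocone induces unique functions
on generators, and they respect $\phi$ because every generator comes from some
$C_i$. Hence $\Compv$ is cocomplete and each $V_n$ preserves colimits.

The $V_n$ jointly reflect isomorphisms. Indeed, if $h$ is bijective on
generators, then every cell has a unique preimage, by induction on cells. For
$\coh(B,A,\tau)$, the unique preimages of the $\tau(p)$ form a globular map, as
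in Proposition~\ref{prop:cartesian}.

Call a functor \emph{$n$-familial} if it is a coproduct of functors represented
by computads with no generators above dimension $n$. Such functors are closed
under coproducts and summands. They are also closed under finite limits: by the
Yoneda lemma, a natural transformation sends each representable summand into a
single summand, so a finite limit is a coproduct of limits of representables,
and these are represented by colimits.

We show by induction that $V_n$, $\Cell_n$ and $\Sph_n$ are $n$-familial. The
functor $\Sph_{-1}$ is represented by the empty computad. If a summand of
$\Sph_{n-1}$ is represented by $S$, with universal sphere $A$, then its
preimage under $\phi\colon V_n\to\Sph_{n-1}$ is represented by $S$ with one
$n$-generator attached along $A$. So $V_n$ is $n$-familial. Let $\Cell_n^d$ be
the functor of $n$-cells of depth at most $d$. Then $\Cell^0_n$ is empty, and
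\[
 \Cell_n^{d+1}\;\cong\;V_n\amalg\coprod_{B,A}\ \lim_{p}F_p .
\]
Here the limit is over the finite category of positions of $B$, and $F_p$ is
$\Cell^d_n$ if $\dim p=n$ and $\Cell_{\dim p}$ otherwise. Hence every
$\Cell_n^d$ is $n$-familial. So is its summand of cells of depth exactly $d$,
and so is the coproduct $\Cell_n$ of these summands. Finally, $\Sph_n$ is the
pullback $\Cell_n\times_{\Sph_{n-1}}\Cell_n$.

The representable summands of the $V_n$ preserve colimits and jointly reflect
isomorphisms, because the $V_n$ do. A cocomplete locally small category with a
set of objects whose hom functors have these two properties is the category of
presheaves on the full subcategory they span~\cite[Theorem~5.26]{kelly}.
\end{proof}

\noindent
The same proof applies to computads with no generators above a fixed dimension.
The representing objects are determined up to isomorphism by the functors
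$V_n$, so the index category is equivalent to the one described in~\cite{dean}.

\end{document}
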